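\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linktocpage]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\d}{{\rm d}}
\renewcommand{\phi}{\varphi}
\newcommand{\gp}[2]{\langle #1|#2\rangle}
\newcommand{\tr}{\mathbf{t}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\CAT}{CAT}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\title{Triple transitivity, quasi-trees, and M\"obius geometry over lattice-ordered groups}
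\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-12mm}

\begin{abstract}
We determine the geometry of the faithful weakly hyperbolic groups that satisfy a mixed identity and have a faithful $3$-transitive action. E.~Rybak proved that such an action is always an orbit in the limit set, extending a theorem of A.~Le Boudec and N.~Matte Bon about trees. We prove that the hyperbolic space spanned by this orbit is necessarily a quasi-tree, and that it is determined by the abstract group up to scaling and bounded error. It can be replaced by an isometric action on an $\RR$-tree if and only if a canonical quasimorphism on the point stabilizer is a homomorphism. We then show that this obstruction occurs. To do so, we develop M\"obius geometry for ultrametrics with values in a non-abelian lattice-ordered group. It yields continuum many finitely generated simple groups of transitivity degree $3$ that act on quasi-trees, satisfy a mixed identity, and fix a point in every $\RR$-tree.
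\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Weakly hyperbolic groups and triple transitivity}

An isometric action of a group $G$ on a geodesic hyperbolic space $S$ is of \emph{general type} if $G$ has two loxodromic elements without a common fixed point in $\partial S$. Groups with such an action are called \emph{weakly hyperbolic}. We write $\Lambda_S(G)\subseteq\partial S$ for the limit set and follow the terminology of \cite{Ryb}.

\begin{defn}
We call a general type action \emph{boundary faithful} if $G$ acts faithfully on $\Lambda_S(G)$. A group that has a boundary faithful action is \emph{faithful weakly hyperbolic}. It is \emph{lim-free} if the action can be chosen topologically free on $\Lambda_S(G)$, that is, so that no non-trivial element fixes a nonempty open subset pointwise.
\end{defn}

Rybak \cite{Ryb} showed that a faithful weakly hyperbolic group is lim-free exactly when it is mixed identity free (MIF). For the remaining groups she proved that every faithful $3$-transitive action is conjugate to an orbit in the limit set. In particular, their \emph{transitivity degree}, the largest $k$ for which there is a faithful $k$-transitive action, is at most $3$. For simplicial trees this is due to Le Boudec and Matte Bon \cite{BM}, who also gave examples of degree $3$ acting on trees.

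This leaves open which hyperbolic spaces actually carry such groups, and whether there are any examples that do not come from trees. We answer both questions. The space is always a quasi-tree, but there are examples that act non-trivially on no tree.

\subsection{Rigidity of the geometry}

The \emph{core} of an action on $S$ is the union of all geodesic segments with endpoints in a fixed orbit $Go$. A \emph{rough isometry} is a quasi-isometry with multiplicative constant $1$. An action on a topological space $X$ is \emph{topologically $3$-transitive} if the diagonal action on $X^3$ is topologically transitive.

\begin{thmA}\label{quasi-tree}
Consider a boundary faithful action of $G$ on a hyperbolic space $S$. Suppose that the action on $\Lambda_S(G)$ is topologically $3$-transitive and is not topologically free. Then the core is roughly isometric to an $\RR$-tree. In particular, $\Lambda_S(G)$ is totally disconnected, and $G$ has a general type action on a quasi-tree with the same limit set.
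\end{thmA}

We assume nothing about properness, coboundedness, or the dimension of $S$. The idea of the proof is that elements with small support can drag a boundary point along any fine chain while fixing a nearby point. This is incompatible with the coarse invariance of the cross-ratio unless fine chains stay short.

Together with the results of \cite{Ryb}, Theorem \ref{quasi-tree} lowers the bound on the transitivity degree outside quasi-trees. It also gives a criterion for being MIF that requires no information about fixed point sets.

\begin{corA}\label{degree two}
Suppose that $G$ has a boundary faithful action whose core is not quasi-isometric to a tree. This holds, for example, if the limit set contains a connected subset with more than one point.
\begin{enumerate}
\item[(a)] If $G$ is not lim-free, then its transitivity degree is at most $2$.
\item[(b)] If the action on the limit set is topologically $3$-transitive, then $G$ is MIF.
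\end{enumerate}
\end{corA}

In degree $3$, the quasi-tree is an invariant of the abstract group.

\begin{thmA}\label{uniqueness}
Let $G$ be a faithful weakly hyperbolic group of transitivity degree $3$ that is not lim-free. For any two boundary faithful actions of $G$, on spaces $S$ and $S'$ with basepoints $o$ and $o'$, there exists $\lambda>0$ such that
$$
\sup_{g\in G}\big|\d_{S'}(o',go')-\lambda\,\d_S(o,go)\big|<\infty .
$$
\end{thmA}

The stabilizer $G_\xi$ of a point $\xi\in\partial S$ carries a homogeneous quasimorphism $\beta_\xi$, the \emph{Busemann quasicharacter}; see Subsection \ref{cross-ratios}. In the setting of Theorem \ref{uniqueness}, it is the only obstruction to acting on a genuine tree.

\begin{thmA}\label{criterion}
Let $G$ be as in Theorem \ref{uniqueness}. Fix a boundary faithful action on $S$ and a point $\xi$ of a $3$-transitive orbit in $\Lambda_S(G)$. The following conditions are equivalent:
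\begin{enumerate}
\item[(a)] $\beta_\xi\colon G_\xi\to\RR$ is a homomorphism;
\item[(b)] $G$ has a boundary faithful action on an $\RR$-tree;
\item[(c)] $G$ has a boundary faithful action on a hyperbolic $\CAT(0)$ space.
\end{enumerate}
They hold whenever $G$ has a boundary faithful action on a proper hyperbolic space.
\end{thmA}

For comparison, Caprace, Cornulier, Monod, and Tessera \cite{CCMT} proved that boundary-transitive hyperbolic locally compact groups come from trees and rank one symmetric spaces. Their argument depends on the structure theory of locally compact groups, which is not available here. Rigidity of translation lengths for highly homogeneous actions is studied in \cite{OOR}. Theorem \ref{uniqueness} differs in that it compares two actions with no assumed relation between them.

\subsection{Examples that act on no tree}

The obstruction in Theorem \ref{criterion} can be non-trivial, so the quasi-tree in Theorem \ref{quasi-tree} cannot be replaced by an $\RR$-tree with an isometric action.

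\begin{thmA}\label{examples}
There are $2^{\aleph_0}$ pairwise non-isomorphic finitely generated simple groups $\Gamma$ with the following properties.
\begin{enumerate}
\item[(a)] $\Gamma$ has a boundary faithful action on a quasi-tree. The action on the limit set is not topologically free and has a $3$-transitive orbit. Thus $\Gamma$ satisfies a non-trivial mixed identity and has transitivity degree $3$.
\item[(b)] Every isometric action of $\Gamma$ on an $\RR$-tree has a global fixed point. Moreover, $\Gamma$ has no general type action on a hyperbolic space that is proper or $\CAT(0)$.
\end{enumerate}
\end{thmA}

These groups fall under Rybak's rigidity theorem and outside the scope of the theorem for trees. Many groups are known to act on quasi-trees without acting on trees, for instance by the construction of \cite{BBF}. The new feature is that this is compatible with triple transitivity and a mixed identity.

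Our construction starts from the correspondence between $\RR$-trees and ultrametric M\"obius structures \cite{BeS}. We let the distances lie in a group $L$ of lifts of circle homeomorphisms, ordered pointwise. Homogeneous ultrametric spaces over distributive lattices were constructed by Braunfeld \cite{Bra}. Our key observation is that M\"obius inversion preserves the ultrametric inequality even though $L$ is neither abelian nor totally ordered. The two relations behind this fact are tropical analogues of the noncommutative triangle and Ptolemy relations of Berenstein and Retakh \cite{BR}. The resulting Busemann quasicharacter is the translation number.

Our results classify the geometries and do not classify the groups up to isomorphism. We also do not decide whether a faithful weakly hyperbolic group that is not lim-free must act on a quasi-tree when there is no transitivity assumption.

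Section \ref{preliminary} collects the background. Theorem \ref{quasi-tree} and Corollary \ref{degree two} are proved in Subsection \ref{dragging}, Theorem \ref{uniqueness} in Subsection \ref{unique}, and Theorem \ref{criterion} in Subsection \ref{real trees}. Section \ref{mobius} contains the construction for Theorem \ref{examples} and ends with examples showing that the hypotheses are needed.

\section{Preliminary results}\label{preliminary}

\paragraph{Notation.}
The letter $S$ denotes a geodesic hyperbolic space with metric $\d_S$ and basepoint $o$. We write $\gp xy$ for the Gromov product at $o$ of $x,y\in S\cup\partial S$. When the action is clear, $\Lambda$ stands for $\Lambda_S(G)$. The support $\supp(g)$ is the set of points moved by $g$, and $[g,h]=ghg^{-1}h^{-1}$.

\subsection{Weakly hyperbolic groups}

For a general type action, $\Lambda$ has no isolated points and every orbit in it is dense. Hence the action is topologically $3$-transitive as soon as one orbit is $3$-transitive. We use the following results.

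\begin{thm}[Rybak \cite{Ryb}]\label{rybak}
Let $G$ have a boundary faithful action on $S$.
\begin{enumerate}
\item[(a)] The action on $\Lambda$ is topologically free if and only if $G$ is MIF. In particular, this condition does not depend on the boundary faithful action.
\end{enumerate}
Suppose now that the action on $\Lambda$ is not topologically free.
\begin{enumerate}
\item[(b)] Every faithful $3$-transitive action of $G$ is conjugate to the action on an orbit in $\Lambda$, and the transitivity degree of $G$ is at most $3$.
\item[(c)] Let $G^+$ be generated by the elements that fix a nonempty open subset of $\Lambda$ pointwise. Then $[G^+,G^+]$ is an infinite simple group.
\end{enumerate}
\end{thm}

Part (c) is the description of the monolith obtained in \cite{Ryb} from \cite[Corollary 1.7]{GR}.

\subsection{Cross-ratios and Busemann quasicharacters}\label{cross-ratios}

For distinct $x,y,v,w\in\partial S$, and for $\xi\in\partial S\setminus\{x,y\}$, put
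$$
[x,y,v,w]=\gp xy+\gp vw-\gp xw-\gp yv,\qquad \gp xy_\xi=\gp xy-\gp x\xi-\gp y\xi .
$$
We set $\gp xx_\xi=+\infty$. Note that
\begin{equation}\label{difference}
\gp xy_\xi-\gp xw_\xi=[y,x,w,\xi].
\end{equation}
There is a constant $\kappa>0$, depending only on $S$, such that
\begin{equation}\label{four point}
\gp xy\geq\min\{\gp xw,\gp wy\}-\kappa,\qquad
\gp xy_\xi\geq\min\{\gp xw_\xi,\gp wy_\xi\}-\kappa,
\end{equation}
and such that isometries change cross-ratios by at most $\kappa$. The first inequality holds on $S\cup\partial S$. We may also assume that $\gp{go}{g\xi}\geq\d_S(o,go)-\gp{g^{-1}o}{\xi}-\kappa$ for every isometry $g$ and every $\xi\in\partial S$. See \cite[Chapters 2--4]{BS07} for these facts. For $x\neq\xi$, a sequence $x_n$ in $\partial S\setminus\{\xi\}$ converges to $x$ if and only if $\gp x{x_n}_\xi\to+\infty$. It converges to $\xi$ if and only if $\gp x{x_n}_\xi\to-\infty$.

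\begin{lem}\label{similarity}
Let $g$ be an isometry of $S$ and let $\xi\in\partial S$. Consider the function
$$
\{x,y\}\longmapsto\gp{gx}{gy}_{g\xi}-\gp xy_\xi
$$
on pairs of distinct points of $\partial S\setminus\{\xi\}$. Its values on two pairs differ by at most $2\kappa$, and by at most $\kappa$ if the pairs share a point. In particular, if $g$ fixes $\xi$ and two other points, then it changes $\gp\cdot\cdot_\xi$ by at most $2\kappa$.
\end{lem}
\begin{proof}
For pairs that share a point, apply (\ref{difference}). Any two pairs both meet a third one.
\end{proof}

Restricted to $g\in G_\xi$, the value of this function on a fixed pair is a quasimorphism of defect at most $2\kappa$. Its homogenization $\beta_\xi$ satisfies
\begin{equation}\label{busemann}
\big|\gp{gx}{gy}_\xi-\gp xy_\xi-\beta_\xi(g)\big|\leq4\kappa\qquad(g\in G_\xi,\ x\neq y).
\end{equation}
Lemma \ref{similarity} also gives $\beta_{g\xi}(ghg^{-1})=\beta_\xi(h)$. Up to sign, $\beta_\xi$ is the Busemann quasicharacter of \cite[Section 3]{CCMT}, and $|\beta_\xi(g)|$ is the asymptotic translation length of $g$. It is a homomorphism if $S$ is $\CAT(0)$, since Busemann functions at $\xi$ then differ by constants. It is also a homomorphism if $S$ is proper \cite[Section 3]{CCMT}.

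The next lemma recovers the orbit metric from cross-ratios, in the spirit of \cite{Pau}.

\begin{lem}\label{orbit metric}
Fix distinct $\xi_1,\xi_2,\xi_3\in\partial S$, and let $c=\kappa+\max_{i\neq j}\gp{\xi_i}{\xi_j}$. Let $g$ be an isometry.
\begin{enumerate}
\item[(a)] At least two indices $i$ satisfy $\gp{go}{g\xi_i}\geq\d_S(o,go)-c-\kappa$.
\item[(b)] Let $N(g)$ be the maximum of $0$ and those cross-ratios $[g\xi_i,g\xi_j,\xi_k,\xi_l]$ whose entries are distinct. Then $|N(g)-\d_S(o,go)|\leq3c+4\kappa$.
\end{enumerate}
\end{lem}
\begin{proof}
By (\ref{four point}), each point $p$ has $\gp p{\xi_i}>c$ for at most one $i$. Taking $p=g^{-1}o$ gives (a). Write $r=\d_S(o,go)$. Each cross-ratio in (b) is at most $\gp{g\xi_i}{g\xi_j}+\gp{\xi_k}{\xi_l}\leq r+2c$. For the lower bound we may assume $r>2c+2\kappa$. Choose $i\neq j$ as in (a), and choose $k\neq l$ with $\gp{go}{\xi_k},\gp{go}{\xi_l}\leq c$. By (\ref{four point}), we have $\gp{g\xi_i}{g\xi_j}\geq r-c-2\kappa$, while the product of $g\xi_i$ or $g\xi_j$ with $\xi_k$ or $\xi_l$ is at most $c+\kappa$. So the four points are distinct, and their cross-ratio is at least $r-3c-4\kappa$.
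\end{proof}

\begin{lem}\label{proportional}
Let $\beta\neq0$ and $\beta'$ be homogeneous quasimorphisms on a group $H$. Suppose that $\beta(g_n)\to+\infty$ implies $\beta'(g_n)\to+\infty$. Then $\beta'=\lambda\beta$ for some $\lambda>0$.
\end{lem}
\begin{proof}
Choose $h$ with $\beta(h)>0$. Then $\beta'(h)>0$. Let $g\in H$, and let $p$ and $q>0$ be integers with $q\beta(g)>p\beta(h)$. The sequence $g^{qn}h^{-pn}$ shows that $q\beta'(g)\geq p\beta'(h)$. Hence $\beta'(g)/\beta'(h)\geq\beta(g)/\beta(h)$. Applying this to $g^{-1}$ gives equality.
\end{proof}

\subsection{Trees from ultrametrics}

Let $Z$ be a set, and let $u\colon Z\times Z\to\RR\cup\{+\infty\}$ be a symmetric function that is infinite exactly on the diagonal. Assume the following.
\begin{enumerate}
\item[(U1)] $u(x,y)\geq\min\{u(x,w),u(w,y)\}$ for all $x,y,w$.
\item[(U2)] There is $R$ such that, for each $x$, the values $u(x,y)$ meet every closed interval of length $R$.
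\end{enumerate}
Identifying $(x,r)$ with $(y,r)$ in $Z\times\RR$ whenever $r\leq u(x,y)$ gives an $\RR$-tree $T$. It has a distinguished end $\infty$, and $\Omega=Z\cup\{\infty\}$ is a dense subset of $\partial T$. With the convention $u(x,\infty)=u(\infty,x)=0$, the cross-ratio of $T$ on $\Omega$ is
$$
[x,y,v,w]_T=u(x,y)+u(v,w)-u(x,w)-u(v,y).
$$
The following lemma is a version of the standard passage from quasi-actions to actions; compare \cite{Man}.

\begin{lem}\label{tree}
Let $G$ act faithfully and $3$-transitively on $\Omega$, changing $[\cdot,\cdot,\cdot,\cdot]_T$ by at most a constant $K$. Then $G$ has a boundary faithful action on a quasi-tree $S$, and there is a homeomorphism $\Lambda_S(G)\cong\partial T$ that identifies $\Omega$ equivariantly with an orbit. If $K=0$, one can take $S=T$.
\end{lem}
\begin{proof}
Let $m(\tr)\in T$ be the median of a triple $\tr$ of distinct points of $\Omega$. In a tree, $\d_T(m(\tr),m(\tr'))$ is the maximum of $0$ and the cross-ratios $[x,y,v,w]_T$ with distinct entries $x,y\in\tr$ and $v,w\in\tr'$. So each $g\in G$ changes this distance by at most $K$.

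By (U2), the medians span $T$. If $K=0$, the isometric action on the medians therefore extends to $S=T$. In general, let $S$ be the graph whose vertices are the triples, with $\tr$ and $\tr'$ adjacent if $\d_T(m(g\tr),m(g\tr'))\leq2R$ for some $g\in G$. Then $G$ acts on $S$, and adjacent vertices have medians at distance at most $2R+K$. Conversely, by (U2), a geodesic between two medians is subdivided by medians into segments of length at most $2R$. Thus $m$ is a quasi-isometry, and $\partial S\cong\partial T$.

If $m(x,y,w_n)\to x$, then $m(gx,gy,gw_n)\to gx$, because cross-ratios change boundedly. Hence the action on $\partial S$ extends the action on $\Omega$. The action is cobounded, so $\Lambda=\partial S$. Finally, given $x\neq y$, take $h$ that fixes $x$ and $y$ and moves some median on the line $(x,y)$ by more than $K$. Then $h$ is loxodromic with fixed points $x$ and $y$. So the action is of general type.
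\end{proof}

\section{Boundary dynamics and trees}

\subsection{Dragging points along chains}\label{dragging}

Throughout this subsection, the action of $G$ on $S$ satisfies the hypotheses of Theorem \ref{quasi-tree}.

\begin{lem}\label{dense triples}
Every triple of distinct points of $\Lambda$ has a dense orbit in the space of such triples.
\end{lem}
\begin{proof}
Let $(a_1,a_2,a_3)$ and $(b_1,b_2,b_3)$ be two such triples. By topological $3$-transitivity, there are $g_n\in G$ and $a_i^n\to a_i$ with $g_na_i^n\to b_i$. We claim that $g_na_1\to b_1$; the other indices are treated in the same way. We may assume $a_1^n\neq a_1$. Then $[a_1,a_1^n,a_2^n,a_3^n]\to+\infty$, and so the same holds after applying $g_n$. The latter cross-ratio is at most
$$
\gp{g_na_1}{g_na_1^n}+\gp{g_na_2^n}{g_na_3^n},
$$
and the second term is bounded. So the first term tends to infinity.
\end{proof}

The next lemma moves a point almost exactly to a prescribed position, by an element whose support has the size of the move.

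\begin{lem}\label{move}
There is $C\geq0$ with the following property. For all distinct $\xi,x,y\in\Lambda$ and all $M\in\RR$, there exists $\sigma\in G$ such that:
\begin{enumerate}
\item[(a)] $\sigma$ fixes a neighborhood of $\xi$ in $\Lambda$ pointwise;
\item[(b)] every $w\in\supp(\sigma)$ satisfies $\gp wx_\xi\geq\gp xy_\xi-C$;
\item[(c)] $\gp{\sigma x}y_\xi>M$.
\end{enumerate}
Here supports are taken in $\Lambda$.
\end{lem}
\begin{proof}
Choose $\sigma_0\neq1$ that fixes a neighborhood of some $\xi_0\in\Lambda$ pointwise. Let $x_0\in\supp(\sigma_0)$ and $y_0=\sigma_0x_0$. Since $\gp w{\xi_0}$ is bounded on $\supp(\sigma_0)$, there is $C_0\geq0$ with $\gp w{x_0}_{\xi_0}\geq\gp{x_0}{y_0}_{\xi_0}-C_0$ for all $w\in\supp(\sigma_0)$.

By Lemma \ref{dense triples}, choose $g_n$ such that $(\xi_n,x_n,y_n)=g_n(\xi_0,x_0,y_0)$ converges to $(\xi,x,y)$. Put $\sigma_n=g_n\sigma_0g_n^{-1}$. Lemma \ref{similarity} gives
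\begin{equation}\label{support}
\gp w{x_n}_{\xi_n}\geq\gp{x_n}{y_n}_{\xi_n}-C_0-\kappa\qquad(w\in\supp(\sigma_n)).
\end{equation}
The right-hand side is bounded below in $n$, so $\gp w{\xi_n}-\gp w{x_n}$ is bounded above. Also $\min\{\gp w{\xi_n},\gp w{x_n}\}\leq\gp{x_n}{\xi_n}+\kappa$ is bounded. Therefore $\gp w{\xi_n}$ is bounded, uniformly in $n$ and $w\in\supp(\sigma_n)$. Since $\xi_n\to\xi$, for large $n$ we get $|\gp w\xi-\gp w{\xi_n}|\leq\kappa$ for all such $w$. This proves (a) for $\sigma_n$.

The points $x_n$ and $y_n$ lie in $\supp(\sigma_n)$, so replacing $\xi_n$ by $\xi$ in (\ref{support}) costs at most $4\kappa$. For large $n$, replacing $x_n,y_n$ by $x,y$ costs at most $3\kappa$ more, by (\ref{four point}). This proves (b) with $C=C_0+8\kappa$.

By (a) and Lemma \ref{similarity}, we have $\gp{\sigma_nx}{y_n}_\xi\geq\gp x{x_n}_\xi-2\kappa\to+\infty$. Since $y_n\to y$, condition (c) holds for large $n$.
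\end{proof}

\begin{prop}\label{chain}
There is $A\geq0$ such that, for all $\xi\in\Lambda$ and $x_0,\dots,x_n\in\Lambda\setminus\{\xi\}$,
$$
\gp{x_0}{x_n}_\xi\geq\min_{0\leq i<n}\gp{x_i}{x_{i+1}}_\xi-A .
$$
\end{prop}
\begin{proof}
Let $r$ denote the minimum. We may assume that consecutive points are distinct and that $\gp{x_0}{x_n}_\xi<r-C$. Let $k\geq1$ be the least index such that $\gp{x_0}{x_i}_\xi<r-C$ for all $i\geq k$. Then $\gp{x_0}{x_{k-1}}_\xi\geq r-C$, and hence
$$
\gp{x_0}{x_k}_\xi\geq r-C-\kappa .
$$

Fix a large $M$. For $k\leq i<n$, let $\sigma_i$ be given by Lemma \ref{move} for $(\xi,x_i,x_{i+1})$ and $M$. By Lemma \ref{move}(b) and the choice of $k$, each $\sigma_i$ fixes $x_0$. Put $g_i=\sigma_{n-1}\cdots\sigma_i$ and $g_n=1$. Each $g_i$ fixes a neighborhood of $\xi$, so by Lemma \ref{similarity} it changes $\gp\cdot\cdot_\xi$ by at most $2\kappa$. The important point is that this bound does not depend on the number of factors. We obtain
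$$
\gp{g_ix_i}{g_{i+1}x_{i+1}}_\xi\geq\gp{\sigma_ix_i}{x_{i+1}}_\xi-2\kappa>M-2\kappa,
$$
and so $\gp{g_kx_k}{x_n}_\xi\geq M-(n+2)\kappa$. On the other hand, $g_k$ fixes $x_0$, so $\gp{x_0}{g_kx_k}_\xi\geq r-C-3\kappa$. If $M$ is large enough, (\ref{four point}) yields $\gp{x_0}{x_n}_\xi\geq r-C-4\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quasi-tree}]
Fix distinct $\xi_1,\xi_2,\xi_3\in\Lambda$, and let $c$ be as in Lemma \ref{orbit metric}. We first transfer Proposition \ref{chain} to the basepoint $o$. Let $x_0,\dots,x_n\in\Lambda$ satisfy $\gp{x_i}{x_{i+1}}\geq r$, and put $r'=r-A-2(c+\kappa)$. Choose $\xi\in\{\xi_1,\xi_2\}$ with $\gp{x_0}\xi\leq c$.

Suppose that $r'>c+2\kappa$ and that $\gp{x_0}{x_m}<r'$ for some $m$, which we take minimal. Then $\gp{x_0}{x_i}\geq r'-\kappa>c+\kappa$ for all $i\leq m$. Hence $\gp{x_i}\xi\leq c+\kappa$ for these $i$. Proposition \ref{chain} now gives $\gp{x_0}{x_m}\geq\gp{x_0}{x_m}_\xi\geq r'$, a contradiction. Since Gromov products are non-negative, in all cases we have
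\begin{equation}\label{chain at o}
\gp{x_0}{x_n}\geq\min_i\gp{x_i}{x_{i+1}}-A',\qquad A'=A+3c+4\kappa .
\end{equation}
Two points of a connected set are joined by arbitrarily fine chains, so $\Lambda$ is totally disconnected.

Let $Y$ be the core. Each $y\in Y$ is uniformly close to a segment $[o,go]$. By Lemma \ref{orbit metric}(a), there are a constant $c'$ and points $\ell(y)\in\Lambda$ with $\gp y{\ell(y)}\geq\d_S(o,y)-c'$. If a chain in $Y$ has consecutive products at least $r$, then all its points have distance at least $r$ from $o$. Its image under $\ell$ therefore has consecutive products at least $r-c'-2\kappa$. So (\ref{chain at o}) holds on $Y$ with the constant $A''=A'+c'+4\kappa$.

We finish with Gromov's tree approximation, as in \cite[Sections 3--4]{Ker}. Let $\gp y{y'}^*$ be the supremum, over all chains in $Y$ from $y$ to $y'$, of the least consecutive product. Then
$$
\d^*(y,y')=\d_S(o,y)+\d_S(o,y')-2\gp y{y'}^*
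$$
is a $0$-hyperbolic pseudometric on $Y$, and $\d_S-2A''\leq\d^*\leq\d_S$. Its metric quotient embeds isometrically in an $\RR$-tree spanned by the segments from $o$ to its points. The image is coarsely dense, because each geodesic $[o,y]$ stays uniformly close to $Y$. Thus $Y$ is roughly isometric to an $\RR$-tree. For large $R$, joining the points of $Y$ at distance at most $R$ gives a quasi-tree on which $G$ acts with limit set $\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{degree two}]
Suppose that $G$ is not lim-free and has transitivity degree at least $3$. By Theorem \ref{rybak}, the action on the limit set is not topologically free and has a $3$-transitive orbit. This contradicts Theorem \ref{quasi-tree} and proves (a). In (b), Theorem \ref{quasi-tree} forces the action to be topologically free, and Theorem \ref{rybak}(a) applies.
\end{proof}

\subsection{Uniqueness of the geometry}\label{unique}

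In the rest of this section, $G$ is faithful weakly hyperbolic, is not lim-free, and acts faithfully and $3$-transitively on a set $\Omega$. By Theorem \ref{rybak}, every boundary faithful action satisfies the hypotheses of Theorem \ref{quasi-tree}, and we may identify $\Omega$ with an orbit in its limit set.

\begin{prop}\label{same cross-ratio}
Consider two boundary faithful actions of $G$, on $S$ and $S'$, and mark the quantities defined by $S'$ with a prime. There is $\lambda>0$ such that $[\cdot,\cdot,\cdot,\cdot]'-\lambda[\cdot,\cdot,\cdot,\cdot]$ is bounded on quadruples of distinct points of $\Omega$. Moreover, $\beta'_\xi=\lambda\beta_\xi$ for all $\xi\in\Omega$.
\end{prop}
\begin{proof}
We first show that the two actions induce the same topology on $\Omega$. The supports of elements of $G$ are open. Apply Lemma \ref{move} with $y$ close to $x$ and $M>\gp xy_\xi$. It shows that every neighborhood of $x$ contains a support containing $x$. So the supports in $\Omega$ form a base for either topology, and they depend only on the $G$-set $\Omega$.

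Fix distinct $\xi,\eta,w_0\in\Omega$, and let $H$ be the pointwise stabilizer of $\{\xi,\eta\}$. For $g_n\in H$, inequality (\ref{busemann}) shows that
$$
\beta_\xi(g_n)\to+\infty\iff g_nw_0\to\eta\iff\beta'_\xi(g_n)\to+\infty .
$$
Such sequences exist, since $H$ is transitive on $\Omega\setminus\{\xi,\eta\}$ and $\eta$ is not isolated. By Lemma \ref{proportional}, $\beta'_\xi=\lambda\beta_\xi$ on $H$ for some $\lambda>0$.

Up to a bounded error, every cross-ratio on $\Omega$ can be moved to the form $[y,\eta,w,\xi]$. Write $y=hw$ with $h\in H$. By (\ref{difference}) and (\ref{busemann}), this cross-ratio is within $4\kappa$ of $\beta_\xi(h)$, and likewise in $S'$. This proves the first claim. By (\ref{difference}), the function $\gp\cdot\cdot'_\xi-\lambda\gp\cdot\cdot_\xi$ is then bounded on pairs of distinct points of $\Omega\setminus\{\xi\}$, for each $\xi\in\Omega$. The second claim follows from (\ref{busemann}).
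\end{proof}

\begin{proof}[Proof of Theorem \ref{uniqueness}]
Apply Lemma \ref{orbit metric}(b) to both actions, with the same points $\xi_1,\xi_2,\xi_3\in\Omega$, and use Proposition \ref{same cross-ratio}.
\end{proof}

\subsection{From quasi-trees to real trees}\label{real trees}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $\Omega$ be the orbit of $\xi$. Clearly (b) implies (c). By Proposition \ref{same cross-ratio}, condition (a) does not depend on the boundary faithful action. It therefore follows from (c), and also from the existence of a boundary faithful action on a proper space.

Assume (a). By conjugation, $\beta_x$ is a homomorphism for every $x\in\Omega$. The group $G_x$ is transitive on ordered pairs in $\Omega\setminus\{x\}$. By (\ref{busemann}), $\beta_x$ vanishes on every element that preserves such a pair setwise. So there is a symmetric real function $u_x$ on pairs of distinct points of $\Omega\setminus\{x\}$, unique up to an additive constant, with
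$$
u_x(gv,gw)=u_x(v,w)+\beta_x(g)\qquad(g\in G_x).
$$
It is at bounded distance from $\gp\cdot\cdot_x$.

{\bf Step 1: $u_x$ satisfies (U1) and (U2).}
Let $u^*_x(v,w)$ be the supremum, over chains from $v$ to $w$ in $\Omega\setminus\{x\}$, of the least value of $u_x$ on consecutive points. It is finite for $v\neq w$ by Proposition \ref{chain}, and it satisfies (U1). The difference $u_x^*-u_x$ is $G_x$-invariant, hence constant. So $u_x$ satisfies (U1). We saw in the proof of Proposition \ref{same cross-ratio} that some element $h$ fixing $x$ and another point has $\beta_x(h)\neq0$. The powers of $h$ and of its conjugates in $G_x$ give (U2).

{\bf Step 2: comparing different points.}
Let $x,y,v,w$ be distinct, and let $h$ fix $x$ and $y$ and send $w$ to $v$. The identity $\gp yv_x-\gp yw_x=\gp xw_y-\gp xv_y$, applied to the iterates of $w$ under $h$, shows that $\beta_x(h)=-\beta_y(h)$. Hence
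\begin{equation}\label{two viewpoints}
u_x(y,v)-u_x(y,w)=u_y(x,w)-u_y(x,v).
\end{equation}

Label four distinct points by $1,2,3,4$. Index the standard basis $e_1,e_2,e_3$ of $\RR^3$ by the pairings $12|34$, $13|24$, $14|23$. Let $p_i\in\RR^3/\RR(1,1,1)$ be the vector whose coordinate at $il|jk$ is $u_i(j,k)$. Equation (\ref{two viewpoints}) says that $p_i-p_j$ is a multiple of the basis vector indexed by $ij|kl$. Write
$$
p_2-p_1=ae_1,\qquad p_3-p_1=be_2,\qquad p_4-p_1=ce_3 .
$$
Since $e_1+e_2+e_3=0$, the conditions on $p_2-p_3$, $p_2-p_4$, and $p_3-p_4$ give $a=-b$, $a=-c$, and $b=-c$. Therefore $a=b=c=0$, and all four vectors coincide.

{\bf Step 3: an invariant tree.}
Write $\infty$ for $\xi$. Put $u=u_\infty$, with the convention $u(v,\infty)=0$, and let $T$ be the associated $\RR$-tree. Step 2, applied to $\infty,y,v,w$, gives
$$
u_y(v,w)-u(v,w)=u_y(\infty,v)-u(y,w)=u_y(\infty,w)-u(y,v).
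$$
So $k(y)=u_y(\infty,v)+u(y,v)$ does not depend on $v$, and
$$
u_y(v,w)=u(v,w)-u(v,y)-u(w,y)+k(y)
$$
for all distinct $v,w\in\Omega\setminus\{y\}$. It follows that $[v,x,w,y]_T=u_y(x,v)-u_y(x,w)$ for all distinct $v,x,w,y\in\Omega$. The right-hand side equals $\beta_y(h)$ for any $h$ that fixes $x$ and $y$ and sends $w$ to $v$, so it is $G$-invariant. Lemma \ref{tree} with $K=0$ gives (b).
\end{proof}

\section{M\"obius geometry over lattice-ordered groups}\label{mobius}

\subsection{Lattice-valued ultrametrics}

Consider the group of increasing homeomorphisms of $\RR$ that commute with $z\colon t\mapsto t+1$, with the pointwise order. It is a distributive lattice, and multiplication on either side preserves $\vee$ and $\wedge$. This group is perfect \cite{EHN}. So each of its countable subsets lies in a countable perfect subgroup $L$ that contains $z$ and is closed under $\vee$ and $\wedge$. Fix such an $L$.

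Put $\phi(f)=f(0)$. For $f,f'\in L$ and $t\in\RR$ we have
\begin{equation}\label{phi}
\phi(f\vee f')=\max\{\phi(f),\phi(f')\},\qquad|f(t)-t-\phi(f)|<1 .
\end{equation}
In particular, $\phi$ is a quasimorphism of defect at most $1$. Its homogenization is the translation number $\rot$. Since $L$ is perfect and $\rot(z)=1$, the map $\rot$ is not a homomorphism on $L$.

\begin{defn}
A triple $(a,b,c)$ in $L$ is \emph{balanced} if each entry is at most the join of the other two. Equivalently, for every $t\in\RR$, the maximum of $a(t),b(t),c(t)$ is attained at least twice. An \emph{$L$-ultrametric} on a set is a symmetric $L$-valued function $d$ on pairs of distinct points such that the three sides of every triangle form a balanced triple.
\end{defn}

We regard $d(x,x)$ as smaller than every element of $L$, with $\phi(d(x,x))=-\infty$. By (\ref{phi}), $\phi\circ d$ satisfies the usual ultrametric inequality. We write $B(x,r)=\{y\mid\phi(d(x,y))\leq r\}$, and call a set \emph{bounded} if it lies in such a ball.

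A \emph{one-point extension} of a finite space $F$ is a function $f\colon F\to L$ such that $(f(x),f(y),d(x,y))$ is balanced for all $x\neq y$. A space has the \emph{extension property} if every one-point extension of a finite subset is given by the distances to some further point. By back-and-forth, an isometry between finite subsets of two countable spaces with this property extends to an isometry of the whole spaces.

If $\emptyset\neq F\subseteq F'$ are finite, a one-point extension $f$ of $F$ extends to $F'$ by the usual formula (compare \cite{Bra}):
\begin{equation}\label{amalgam}
\bar f(y)=\bigwedge_{x\in F}\big(f(x)\vee d(x,y)\big).
\end{equation}
Indeed, $\bar f=f$ on $F$, and distributivity gives $\bar f(y)\leq\bar f(y')\vee d(y,y')$. Also, $\bar f(y)\vee\bar f(y')$ is the meet of the elements $f(x)\vee f(x')\vee d(x,y)\vee d(x',y')$, each of which is at least $d(y,y')$.

\begin{lem}\label{urysohn}
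There is a countable $\mathbb F_2$-vector space $Z$ with a translation-invariant $L$-ultrametric that has the extension property.
\end{lem}
\begin{proof}
Let $V$ be a finite vector space with an invariant $L$-ultrametric, and write $|x|=d(x,0)$. Given a one-point extension $f$ of $V$, put $|e+x|=f(x)$ for $x\in V$. The conditions on $f$ say precisely that $|x+y|\leq|x|\vee|y|$ holds on $V\oplus\mathbb F_2e$. So we get an invariant $L$-ultrametric in which $e$ realizes $f$. By (\ref{amalgam}), we can realize in this way any one-point extension of a subset of $V$. Since $L$ is countable, a suitable increasing union of such spaces has the extension property.
\end{proof}

Fix this space $Z$, and keep the notation $|x|=d(x,0)$. Let $\mathcal N$ be the group of isometries of $Z$ with bounded support. We call a group of isometries \emph{ultrahomogeneous} if every isometry between finite subsets extends to one of its elements.

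\begin{lem}\label{local}
\begin{enumerate}
\item[(a)] Let $g$ be an isometry of $Z$ with $d(x,gx)\leq z^k$ for all $x$, and let $m\geq k+1$. The map that equals $g$ on $B(0,m)$ and the identity elsewhere belongs to $\mathcal N$.
\item[(b)] Every isometry between finite subsets of $Z$ extends to a commutator of two elements of $\mathcal N$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The ball $B(0,m)$ is $g$-invariant. If $x$ is inside it and $w$ is outside, then $\phi(d(x,w))>m$. By (\ref{phi}), $d(x,w)$ is strictly larger than $z^k$ at every point of $\RR$. Balance then forces $d(gx,w)=d(x,w)$.

(b) Let $h\colon F\to F'$ be the given isometry, with $F\neq\emptyset$. Choose $k$ with $d(y,hy)\leq z^k$ for all $y\in F$. We show that $h$ can be extended to any $x\notin F$ with the same bound. The formula $f(hy)=d(x,y)$ defines a one-point extension of $F'$.

If $x=hy\in F'$, any point realizing $f$ is at distance $d(x,y)\leq z^k$ from $x$. If $x\notin F'$, put $f(x)=z^k\wedge\bar f(x)$, with $\bar f$ as in (\ref{amalgam}). Each of $d(x,y)$ and $d(x,hy)$ is at most the join of the other with $z^k$, and also at most the join of the other with $\bar f(x)$. By distributivity, $f$ is a one-point extension of $F'\cup\{x\}$, and we send $x$ to a point realizing it.

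Back-and-forth now extends $h$ to an isometry of $Z$ with displacement at most $z^k$. By (a), $h$ extends to some $a\in\mathcal N$. Let $B$ be a ball about $0$ that contains $F$ and $\supp(a)$. Applying (a) to the translation by a vector outside $B$ gives $b\in\mathcal N$ with $bB\cap B=\emptyset$. Then $[a,b]$ agrees with $a$ on $F$.
\end{proof}

\subsection{Inversion}

Let $(Z,d)$ be any $L$-ultrametric space for the moment, and let $\Omega=Z\cup\{\infty\}$. Extend $d$ to a symmetric function $D$ on pairs of distinct points of $\Omega$ by $D(x,\infty)=1$, the identity of $L$. For $p\in\Omega$, define the \emph{inversion at $p$} by
$$
d_p(x,y)=D(x,p)^{-1}\,D(x,y)\,D(p,y)^{-1}\qquad(x\neq y\text{ in }\Omega\setminus\{p\}).
$$
Thus $d_\infty=d$, and $d_p(x,\infty)=d_p(\infty,x)=d(x,p)^{-1}$ for $p\in Z$. The next lemma is the heart of the construction.

\begin{lem}\label{inversion}
The function $d_p$ is an $L$-ultrametric on $\Omega\setminus\{p\}$.
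\end{lem}
\begin{proof}
Let $p\in Z$, and let $x,y\in Z\setminus\{p\}$ be distinct. Put $a=d(x,p)$, $b=d(y,p)$, and $e=d(x,y)$.

{\bf Symmetry.} We must show that $a^{-1}eb^{-1}=b^{-1}ea^{-1}$, or equivalently
$$
be^{-1}a=ae^{-1}b .
$$
Fix $t\in\RR$, and put $r=e^{-1}a(t)$ and $r'=e^{-1}b(t)$. The maximum of $r,r',t$ is attained at least twice, and we need $b(r)=a(r')$.
\begin{itemize}
\item If $r=r'=t$, then $a(t)=b(t)$.
\item If $r=r'>t$, then $e(r)=a(t)<a(r)$. Balance at $r$ gives $a(r)=b(r)$.
\item If $r=t>r'$, then $e(r')=b(t)>b(r')$. Balance at $r'$ gives $a(r')=e(r')=b(r)$. The case $r'=t>r$ is symmetric.
\end{itemize}

{\bf Triangles containing $\infty$.} The sides $a^{-1}$, $b^{-1}$, $a^{-1}eb^{-1}$ are the images of the balanced triple $(b,a,e)$ under $f\mapsto a^{-1}fb^{-1}$. So they are balanced.

{\bf Other triangles.} Let $w\in Z\setminus\{p,x,y\}$, and put $c=d(w,p)$, $k=d(x,w)$, and $l=d(w,y)$. After multiplication by $a$ on the left and $b$ on the right, the inequality $d_p(x,y)\leq d_p(x,w)\vee d_p(w,y)$ becomes the Ptolemy inequality
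$$
e\leq kc^{-1}b\ \vee\ ac^{-1}l .
$$
Fix $t\in\RR$, and now put $r=c^{-1}b(t)$ and $r'=c^{-1}l(t)$. Since $(b,l,c)$ is balanced, the maximum of $r,r',t$ is attained at least twice. The value of the right-hand side at $t$ is $Q=\max\{k(r),a(r')\}$. We use $c\leq k\vee a$, $e\leq a\vee b$, and $e\leq k\vee l$.
\begin{itemize}
\item If $r'\geq r$ and $r'\geq t$, then $Q\geq a(t)$ and $Q\geq(k\vee a)(r)\geq c(r)=b(t)$.
\item Otherwise $r=t>r'$. Then $Q\geq k(t)$ and $Q\geq(k\vee a)(r')\geq c(r')=l(t)$.
\end{itemize}
In both cases $Q\geq e(t)$.
\end{proof}

Return to the space $Z$ of Lemma \ref{urysohn}. Inverting $d_p$ at the point $\infty$, with $p$ in the role of the added point, gives back $d$. So a one-point extension of a finite subset of $(\Omega\setminus\{p\},d_p)$ containing $\infty$ can be inverted, realized in $Z$, and inverted back. By (\ref{amalgam}), it follows that $(\Omega\setminus\{p\},d_p)$ has the extension property. In particular, there is a permutation $\iota$ of $\Omega$ that exchanges $0$ and $\infty$ and is an isometry from $(\Omega\setminus\{0\},d_0)$ to $(Z,d)$.

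\begin{defn}
The \emph{M\"obius group} $\mathcal M$ consists of the permutations $g$ of $\Omega$ for which there are functions $\alpha,\alpha'\colon\Omega\to L$ with
$$
D(gx,gy)=\alpha(x)\,D(x,y)\,\alpha'(y)\qquad\text{for all }x\neq y .
$$
\end{defn}

The isometries of $Z$, extended by fixing $\infty$, belong to $\mathcal M$. So does $\iota$: take $\alpha(x)=\alpha'(x)=|x|^{-1}$ on $Z\setminus\{0\}$, and $\alpha=\alpha'=1$ on $\{0,\infty\}$. Substitution in the definition of $d_p$ gives
\begin{equation}\label{similar}
d_{gp}(gx,gy)=\alpha'(p)^{-1}\,d_p(x,y)\,\alpha(p)^{-1}.
\end{equation}
Hence $g$ conjugates the isometries of $d_p$ to the isometries of $d_{gp}$. Also, the stabilizer of $\infty$ in $\mathcal M$ preserves boundedness and normalizes $\mathcal N$.

The function $u=-\phi\circ D$ satisfies (U1) and (U2) on $Z$, and $u(x,\infty)=0$. Let $T$ be the associated tree. For $g\in\mathcal M$, the number $u(gx,gy)$ is within $2$ of $u(x,y)-\phi(\alpha(x))-\phi(\alpha'(y))$. The correction terms cancel in the cross-ratio, so $g$ changes $[\cdot,\cdot,\cdot,\cdot]_T$ by at most $8$.

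\begin{prop}\label{mobius groups}
Let $G\leq\mathcal M$ contain an ultrahomogeneous subgroup $K\leq\mathcal N$, and suppose that $G$ does not fix $\infty$. Let $H$ be the pointwise stabilizer of $\{0,\infty\}$ in $G$.
\begin{enumerate}
\item[(a)] For every $c\in L$ there is $h_c\in H$ with $|h_cy|=|y|\,c$ for all $y\in Z\setminus\{0\}$.
\item[(b)] $G$ is $3$-transitive on $\Omega$. It has a boundary faithful action on a quasi-tree that is not topologically free on the limit set and has $\Omega$ as an orbit.
\item[(c)] For this action there is $\lambda>0$ with $\beta_\infty(h_c)=-\lambda\rot(c)$ for all $c\in L$ and all choices of $h_c$. In particular, $\beta_\infty$ is not a homomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Since $K$ is transitive on $Z$, the group $G$ is $2$-transitive on $\Omega$. Let $x\in Z\setminus\{0\}$. By (\ref{similar}), a conjugate of $K$ in $G$ is an ultrahomogeneous group of isometries of $d_x$. It contains an element $\rho_x$ that fixes $x$ and exchanges $0$ and $\infty$. For $y\notin\{0,\infty,x\}$, the definition of $d_x$ gives
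$$
d_x(y,0)=d_x(y,\infty)\,|y|\,|x|^{-1}.
$$
Replacing $y$ by $\rho_xy$ exchanges the two distances in this formula. Therefore
$$
|\rho_xy|=|x|\,|y|^{-1}|x| .
$$
This also holds for $y=x$.

Choose $v\in Z$ with $|v|=1$. Then $\rho_x\rho_v\in H$ acts on the values $|y|$ by $P_a\colon f\mapsto afa$, where $a=|x|$. By the extension property, every $a\in L$ occurs. Now $P_aP_bP_{(ab)^{-1}}$ is right multiplication by $b^{-1}a^{-1}ba$. Since $L$ is perfect, (a) follows.

(b) The group $K\cap H$ is transitive on each set $\{y\mid|y|=f\}$. By (a), $H$ is transitive on $Z\setminus\{0\}$, so $G$ is $3$-transitive. Lemma \ref{tree} provides the action. An element of $\mathcal N$ fixes a neighborhood of $\infty$ in $\Omega$ pointwise. As $\Omega$ is dense, it also fixes a neighborhood of $\infty$ in the limit set.

(c) Fix $y\in Z\setminus\{0\}$. Since cross-ratios change boundedly, $h\mapsto u(0,hy)-u(0,y)$ is a quasimorphism on $H$. Let $\beta^T$ be its homogenization. Then
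$$
\beta^T(h_c)=-\lim_{n\to\infty}\phi(|y|c^n)/n=-\rot(c).
$$
For a sequence $g_n\in H$, each of $\beta^T(g_n)$ and $\beta_\infty(g_n)$ tends to $+\infty$ exactly when $g_ny\to0$. Lemma \ref{proportional} gives $\beta_\infty=\lambda\beta^T$ on $H$. Finally, $h_{c'}h_c$ is a possible choice of $h_{cc'}$. So if $\beta_\infty$ were a homomorphism, $\rot$ would be one too.
\end{proof}

\subsection{Finitely generated simple groups}

To make the group finitely generated, we encode countably many commutators in two infinite products. This device is classical; see, for example, \cite{Gal}.

\begin{prop}\label{finitely generated}
The group $\mathcal M$ contains a finitely generated simple group $\Gamma$ that satisfies the hypotheses of Proposition \ref{mobius groups}.
\end{prop}
\begin{proof}
By Lemma \ref{local}(b), there is an ultrahomogeneous group $K_0\leq\mathcal N$ generated by countably many commutators of elements of $\mathcal N$. The group $G_0=\langle K_0,\iota K_0\iota^{-1}\rangle$ satisfies the hypotheses of Proposition \ref{mobius groups}. So it contains an element $\rho$ that exchanges $0$ and $\infty$, and an element $\gamma=h_z$. By (\ref{similar}), $d(\gamma x,\gamma y)$ is obtained from $d(x,y)$ by multiplying by constants on the two sides. Taking $y=0$ shows that $d(\gamma x,\gamma y)=z\,d(x,y)$.

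The element $\rho^{-1}\iota$ fixes $\infty$, so it normalizes $\mathcal N$. Hence $\iota K_0\iota^{-1}=\rho K_1\rho^{-1}$, where $K_1$ is also generated by countably many commutators of elements of $\mathcal N$. List the generators of $K_0$ and $K_1$ as $[a_n,b_n]$, $n\geq1$, with $a_n,b_n\in\mathcal N$.

Let $|v|=1$. By Lemma \ref{local}(a), the map $s$ that adds $v$ on $B(0,1)$ and fixes everything else is an involution in $\mathcal N$. It sends $B(0,-1)$ onto $U_0=B(v,-1)$. The sets $U_j=\gamma^jU_0$, $j\in\ZZ$, are pairwise disjoint, because $\phi(|x|)=j$ on $U_j$. For large $m_n$, the element $w_n=s\gamma^{-m_n}$ maps the supports of $a_n$ and $b_n$ into $U_0$. Put $a_n'=w_na_nw_n^{-1}$ and $b_n'=w_nb_nw_n^{-1}$, and define
$$
a=\prod_{n\geq1}\gamma^{-2\cdot4^n}a_n'\,\gamma^{2\cdot4^n},\qquad
b=\prod_{n\geq1}\gamma^{-4^n}b_n'\,\gamma^{4^n}.
$$
In each product the factors have disjoint supports, so a given pair of points is affected by at most two factors. Thus $a$ and $b$ are isometries, and they are supported in $B(0,-1)$. Let
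$$
G=\langle\gamma,\ \rho,\ s,\ asa^{-1},\ bsb^{-1}\rangle .
$$

The group $G$ contains $a^*=a\,(sa^{-1}s)$ and $b^*=b\,(sb^{-1}s)$. Both preserve every $U_j$, and the factors in parentheses are supported in $U_0$. The elements $\gamma^{2\cdot4^n}a^*\gamma^{-2\cdot4^n}$ and $\gamma^{4^n}b^*\gamma^{-4^n}$ are therefore supported in the sets $U_j$ with
$$
j\in\{2\cdot4^n\}\cup\{2\cdot4^n-2\cdot4^i\mid i\geq1\}\quad\text{and}\quad
j\in\{4^n\}\cup\{4^n-4^l\mid l\geq1\},
$$
respectively. Binary expansions show that the only common index is $j=0$, and there the two elements act as $a_n'$ and $b_n'$. So their commutator is $[a_n',b_n']$. Conjugating by $w_n^{-1}\in G$, we see that $[a_n,b_n]$ is a commutator of two elements of $G\cap\mathcal N$.

In particular, $G$ contains $K_0$, and Proposition \ref{mobius groups} applies to it. In the notation of Theorem \ref{rybak}(c), we have shown that $G_0\leq[G^+,G^+]$. The generators $\gamma$ and $\rho$ lie in $G_0$, and the other three are involutions in $G^+$. Hence $G=G^+$, and $\Gamma=[G,G]$ has index at most $8$ in $G$. So $\Gamma$ is finitely generated and contains $G_0$. It is simple by Theorem \ref{rybak}(c).
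\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Let $\Gamma$ be given by Proposition \ref{finitely generated}. Part (a) follows from Proposition \ref{mobius groups}(b) and Theorem \ref{rybak}.

Since $\Gamma$ is simple, each of its general type actions is boundary faithful. By Proposition \ref{mobius groups}(c) and Theorem \ref{criterion}, there is no such action on a hyperbolic space that is proper or $\CAT(0)$. Suppose that $\Gamma$ acts on an $\RR$-tree without a global fixed point. Being finitely generated, it contains a loxodromic element \cite{CM}. The action is not of general type, so it fixes an end or preserves a line. In either case $\Gamma$ has a non-trivial homomorphism to the isometry group of $\RR$, which is impossible for an infinite simple group. This proves (b).

It remains to count the groups. Given $\theta>0$, choose $L$ to contain the translation $c$ by $\theta$. By Proposition \ref{mobius groups}(c), the ratio of the translation lengths of $h_c$ and $h_z$ is $\theta$. By Theorem \ref{uniqueness}, the set of ratios of translation lengths is an isomorphism invariant of $\Gamma$. This set is countable, so $2^{\aleph_0}$ isomorphism classes occur.
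\end{proof}

\subsection{Examples and necessity of assumptions}

\begin{ex}
{\bf Topologically free actions.}
The group $\PGL_2(\CC)$ is $3$-transitive on the sphere $\partial\HH^3$. So Theorem \ref{quasi-tree} fails for topologically free actions. The group $\PGL_2(\QQ)$ is $3$-transitive on the rational projective line, and it has a boundary faithful action on the Bruhat--Tits tree of each prime $p$. The matrix $\mathrm{diag}(p,1)$ is loxodromic on only one of these trees. So Theorem \ref{uniqueness} fails for lim-free groups.
\end{ex}

\begin{ex}
{\bf A limit set that contains circles.}
Let $\Sigma$ be a closed hyperbolic surface, and let $S$ be the unlabelled Cayley graph of $\pi_1(\Sigma)*\ZZ$ for the standard generators. Let $G$ be the automorphism group of $S$. Every vertex cuts $S$ into three unbounded pieces and is determined by the resulting partition of $\partial S$. Hence the action is boundary faithful. Exchanging the two pieces that begin with an edge of the factor $\ZZ$ fixes the third piece, so $G$ is not lim-free. The limit set contains circles. Thus the transitivity assumption in Theorem \ref{quasi-tree} cannot be dropped. By Corollary \ref{degree two}, the transitivity degree of $G$ is at most $2$.
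\end{ex}

\end{document}
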